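\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,label=\textup{(\alph*)}}
\setlist[itemize]{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the exact local spectral thresholds\\
for loose and tight Hamilton cycles in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma(H)$ be the least spectral radius of a vertex link of a
$3$-uniform hypergraph $H$. For all large orders, Liu recently found the
exact bounds on $\sigma(H)$ that force a loose and a tight Hamilton cycle.
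We give a much shorter proof of both theorems. One stability argument, based
on the Hamilton frameworks of Lang and Sanhueza-Matamala, serves both kinds
of cycle. In the extremal cases, the links are controlled by one elementary
lemma on Perron vectors, and every cycle is completed by the same
application of the lopsided local lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a $3$-uniform hypergraph, or $3$-graph. The link $L_H(v)$ of a
vertex $v$ is the graph formed by the pairs $xy$ for which $vxy$ is an edge.
With $\rho$ denoting the adjacency spectral radius, set
$\sigma(H)=\min_v\rho(L_H(v))$. Given a cyclic order of some vertices, all
triples of consecutive vertices form a \emph{tight cycle}. When the number of
vertices is even, every second such triple forms a \emph{loose cycle}. Tight
and loose paths arise in the same way from linear orders. A Hamilton cycle is
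one that uses every vertex.

The degree conditions that force these cycles in large $3$-graphs have been
studied in detail. The exact codegree thresholds are due to R\"odl,
Ruci\'nski and Szemer\'edi~\cite{RRS} for tight cycles and to Czygrinow and
Molla~\cite{CM} for loose cycles. For vertex degrees, the loose threshold was
found asymptotically by Bu\ss, H\`an and Schacht~\cite{BHS} and exactly by
Han and Zhao~\cite{HZ}, and the tight threshold asymptotically by Reiher,
R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRRSS}. Lin, Lu, Yuan and
Zhao~\cite{LLYZ} used $\sigma(H)$ to force perfect matchings, and Liu and
O~\cite{LiuO} made their bound exact. Liu~\cite{Liu} then obtained the exact
thresholds for Hamilton cycles, which we now state.

The symbols $I_s$, $P_s$ and $\vee$ stand for the edgeless graph on $s$
vertices, the path on $s$ vertices and the join. For even $n$ let
$a_n=\lceil n/4\rceil-1$ and
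\[
\tau_n=\begin{cases}
\rho\bigl(K_{a_n}\vee(K_2\cup I_{n-a_n-3})\bigr),&n\equiv0\pmod4,\\
\rho\bigl(K_{a_n}\vee I_{n-a_n-1}\bigr),&n\equiv2\pmod4.
\end{cases}
\]

\begin{theorem}[Liu~\cite{Liu}]\label{thm:loose}
If $n$ is even and sufficiently large, then every $3$-graph $H$ on $n$
vertices with $\sigma(H)>\tau_n$ has a loose Hamilton cycle, and $\tau_n$
cannot be replaced by a smaller number.
\end{theorem}

For tight cycles let
\[
T_n=\begin{cases}
W_m:=\rho\bigl(K_{m-1}\vee(P_3\cup I_{2m-3})\bigr),&n=3m,\ 3\mid m,\\
U_m:=\rho\bigl(K_1\vee(K_m\cup K_{2m-2})\bigr),&n=3m,\ 3\nmid m,\\
V_m:=\rho(K_m\vee I_{2m}),&n=3m+1,\\
2m,&n=3m+2.
\end{cases}
\]

\begin{theorem}[Liu~\cite{Liu}]\label{thm:tight}
If $n$ is sufficiently large, then every $3$-graph $H$ on $n$ vertices with
$\sigma(H)>T_n$ has a tight Hamilton cycle, and $T_n$ cannot be replaced by a
smaller number.
\end{theorem}

Sharpness is shown by the constructions of \cite[Proposition~1.3]{Liu}, which
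we verify for completeness.

\begin{proposition}\label{prop:sharp}
For each large admissible $n$, the values $\sigma=\tau_n$ and $\sigma=T_n$
are attained by $3$-graphs with no loose, respectively tight, Hamilton cycle.
\end{proposition}

\begin{proof}
Let $H_X$ consist of the triples that meet a set $X$. In a loose Hamilton
cycle at least $n/2-2|X|$ edges avoid $X$, and in a tight one at least
$n-3|X|$ do. This settles $n\equiv2\pmod4$ with $|X|=a_n$, and $n=3m+1$ with
$|X|=m$. For $4\mid n$, take $|X|=a_n$ and add all triples through a fixed
pair outside $X$. Two of the added triples would be needed, but they cannot
lie in one loose cycle. For $n=3m$ with $3\mid m$, take $|X|=m-1$, a vertex
$z\notin X$ and disjoint triangles covering the other $2m$ vertices, and add
$zxy$ for each triangle edge $xy$. Three of the added triples would be
needed, and they would give a $P_4$ in the triangles. In each of these
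examples one link is the graph defining the threshold, and all links contain
a copy of it.

For the other orders $n=3m$, take a vertex $h$ and sets $X,Y$ of sizes
$m,2m-1$, and omit only the triples with one vertex in $X$ and two in $Y$.
Removing $h$ from a tight Hamilton cycle leaves a tight path on $X\cup Y$.
This path cannot pass between an edge inside $Y$ and an edge meeting $X$, so
each of its edges has at most one vertex in $Y$. This forces $|Y|\le m$, which
is false. The links of $Y$ have radius $U_m$, and the other links have radius
at least $\rho(K_m\vee I_{2m-1})=2m-1$, which exceeds $U_m$ by
Lemma~\ref{lem:thresholds}.

For $n=3m+2$, take the triples with at least two vertices in a set $Y$ of
size $2m+1$. There is no tight Hamilton cycle because $3|Y|<2n$. Every link
contains $K_{2m+1}$, and the links outside $Y$ have no further edge.
\end{proof}

The purpose of this paper is a simpler proof of the upper bounds. As
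in~\cite{Liu}, we show that a counterexample is close to one of three
barriers and then examine each barrier. The savings come from four sources.
\begin{itemize}
\item Lemma~\ref{lem:perron} bounds the spectral radius in terms of an
arbitrary vertex partition. It is precise enough for the exact results, and
it also gives the stability of split graphs and cliques.
\item Lemma~\ref{lem:completion} completes any suitable system of short
paths to a Hamilton cycle, loose or tight. The paths need not be joined
first, and the completion lemma of~\cite{HZ} is not needed.
\item The loose and tight problems have a common stability proof. In it the
extremal partition is read off from the codegrees at one vertex, so Azuma's
inequality replaces the sampling theorem for optimal partitions used
in~\cite{Liu}.
\item At the missing-layer barrier, the longest case in~\cite{Liu}, we
compare just two links. Adding the two resulting linear inequalities leaves
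three configurations, each excluded in a few lines.
\end{itemize}

No result of~\cite{Liu} is assumed. Apart from textbook tools, we quote only
the two general framework theorems of Lang and
Sanhueza-Matamala~\cite{LSband,LSloose}, stated as
Theorem~\ref{thm:framework}. The tight one is also used in~\cite{Liu}. The
loose one takes the place of the absorption and regularity argument given
there. Neither involves spectra or says anything about the extremal cases.

We do reuse several ideas from~\cite{Liu}: sampling Perron vectors, working
with the main component of each link, normalizing and rounding a fractional
cover (adapted there from~\cite{LiuO}), charging unusable edges to missing
triples, covering exceptional vertices by five-vertex paths, and crossings.
Lemma~\ref{lem:perron} extends Stanley's bound~\cite{Stanley}; its parts (a)
and (c) are versions of estimates in \cite[Sections~5 and~6]{Liu} that need
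no degree restrictions. The identity \eqref{eq:NG} comes from the work of
Agarwal et al.~\cite{Agarwal} on Nordhaus--Gaddum inequalities,
through~\cite{Liu}. The local lemma for random bijections is due to Erd\H os
and Spencer~\cite{ES}; Lu and Sz\'ekely~\cite{LuSz} applied it to hypergraph
packing, and a multipartite version appears in~\cite{KSV}.

Section~\ref{sec:tools} contains the tools and Section~\ref{sec:stability}
the stability argument. The space and two-hit barriers are treated in
Section~\ref{sec:space}, and the missing-layer barrier in
Section~\ref{sec:layer}.

\section{Spectral estimates and completion}\label{sec:tools}

Suppose that one of the two upper bounds fails. For the rest of the paper we
fix a sequence of $3$-graphs $H$, with vertex sets $V$ of size $n\to\infty$,
that satisfy $\sigma(H)>\Lambda$ and have no Hamilton cycle of the relevant
kind. Here
\[
(\Lambda,\alpha,c)=\begin{cases}
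\bigl(\tau_n,\ 1/4,\ (1+\sqrt{13})/8\bigr)&\text{in the \emph{loose case}, where $n$ is even},\\
\bigl(T_n,\ 1/3,\ 2/3\bigr)&\text{in the \emph{tight case}}.
\end{cases}
\]
In both cases $c>1/2$ and $c(c-\alpha)=\alpha(1-\alpha)$. The radius of
$K_q\vee I_b$ is the positive root of $t(t+1-q)=qb$, so
$\Lambda\ge(c-o(1))n$. We pass to subsequences freely, and all error terms are
uniform over the vertices. We fix a sufficiently small absolute constant
$\varepsilon>0$ and put $\kappa=\varepsilon^4$. Constants in $O(\cdot)$ do not
depend on $\varepsilon$. We write $L(v)=L_H(v)$, and adjoin $v$ to this graph
as an isolated vertex when convenient.

\subsection{Spectral estimates}

In a graph, $e(P)$ and $e(P,Q)$ count the edges inside $P$ and between $P$
and $Q$, and $\bar e(P)$ and $\bar e(P,Q)$ count the non-edges.

\begin{lemma}\label{lem:perron}
Let $G$ be a graph on at most $n$ vertices with $\lambda=\rho(G)>0$, and let
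$P\cup Q$ be a partition of its vertex set.
\begin{enumerate}
\item $\lambda(\lambda+1-|P|)\le e(P,Q)+2\theta e(Q)$, where
$\theta=\min\{1,(|P|+\Delta(G[Q]))/\lambda\}$.
\item $\lambda^2\le2e(P)+(1+|P|/\lambda)\bigl(e(P,Q)+2e(Q)\bigr)$.
\item Let $r_j$ be the number of neighbours in $P$ of a vertex $j\in Q$. If
$\lambda\ge|Q|+n/4$, then
\[
\lambda\le|P|-1-\frac{\bar e(P)}n+\frac{64}{n^2}\sum_{j\in Q}r_j^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonnegative Perron vector $x$ with largest entry $1$, and write
$x(S)=\sum_{i\in S}x_i$. The eigenvalue equation at a largest entry gives
$\lambda+1\le x(P)+x(Q)$. Since $\lambda x_j\le d(j)$, the entries on $Q$ are
at most $\theta$. Summing the eigenvalue equations over $Q$ and over $P$
gives
\[
\lambda x(Q)\le e(P,Q)+2\theta e(Q),\qquad \lambda x(P)\le2e(P)+|P|\,x(Q).
\]
Now (a) follows from $x(Q)\ge\lambda+1-|P|$, and (b) from
$\lambda^2\le\lambda x(P)+\lambda x(Q)$.

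For (c), let $u,v$ be the restrictions of $x$ to $P,Q$, and let
$g=\lambda-|Q|$. Multiply the equation at each vertex $i$ by $x_i$ and sum
over $Q$ and over $P$. This yields
\[
g\|v\|^2\le v\cdot r,\qquad \bigl(\lambda-\rho(G[P])\bigr)\|u\|^2\le v\cdot r.
\]
By Cauchy--Schwarz, the first inequality gives $v\cdot r\le\|r\|^2/g$, and
$x(P)\ge g$ gives $\|u\|^2\ge g^2/n$. Hence
$\lambda\le\rho(G[P])+64\|r\|^2/n^2$. Part (a) with an empty first class is
Stanley's bound $\rho(\rho+1)\le2e$. For $\rho=\rho(G[P])$ it reads
$(|P|-1-\rho)(|P|+\rho)\ge2\bar e(P)$, so $\rho\le|P|-1-\bar e(P)/n$.
\end{proof}

In particular $\rho^2\le2e$, so deleting $o(n^2)$ edges changes a spectral
radius by $o(n)$.

\begin{corollary}\label{cor:links}
Let $G$ be a graph on $n$ vertices with $\rho(G)\ge(c-o(1))n$, partitioned
into $X$ and $Y$ with $|X|=(\alpha+o(1))n$. Then
\begin{enumerate}
\item $\bar e(X)+\bar e(X,Y)\le2e(Y)+o(n^2)$;
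\item in the tight case, $\bar e(Y)\le64e(X,Y)+o(n^2)$;
\item in the tight case, $e(X)+e(Y)\ge n^2/100$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\gamma=1+\alpha/c\le2$, so that $\alpha^2+\gamma\alpha(1-\alpha)=c^2$.
Lemma~\ref{lem:perron}(b) with $P=X$ gives
$2\bar e(X)+\gamma\bar e(X,Y)\le2\gamma e(Y)+o(n^2)$, which implies (a). For
(b), use Lemma~\ref{lem:perron}(c) with $P=Y$ and $\sum r_j^2\le n\,e(X,Y)$.
A bipartite graph on $n$ vertices has radius at most $n/2$. So
$G[X]\cup G[Y]$ has radius at least $(1/6-o(1))n$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem:thresholds}
The following hold for large $m$.
\begin{enumerate}
\item $U_m=2m-2+(1+o(1))/(2m)$, \ $W_m>U_m$, \ and \ $V_m>2m-2/3$.
\item $\rho\bigl(K_{m-1}\vee(K_2\cup I_{2m-2})\bigr)<U_m$.
\item If a graph has parts $P,Q$ of sizes $2m-1,m$, and each vertex of $Q$
has at most one neighbour in $P$, then its radius is at most $U_m$.
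\end{enumerate}
In particular, $T_n\ge U_m>2n/3-2+1/n$ if $n=3m$, and $T_n\ge2n/3-4/3$ if
$3\nmid n$.
\end{lemma}

\begin{proof}
Write $U_m=2m-2+\delta$, where $\delta>0$. The eigenvalue equations reduce to
\[
\delta+\frac{(2m-2)\delta}{1+\delta}=\frac m{m-1+\delta},
\]
so $\delta=(1+o(1))/(2m)$. The graph $K_{m-1}\vee I_{2m}$ has radius $2m-2$,
with eigenvector equal to $2$ on the clique and $1$ elsewhere. Using this as
a test vector gives $W_m\ge2m-2+4/(6m-4)>U_m$. The polynomial
$t(t+1-m)-2m^2$ is negative at $2m-2/3$, which completes (a).

The radius $\lambda\ge2m-2$ in (b) satisfies
$(\lambda-2m+2)(\lambda+m)\le m/(m-1)$, by Lemma~\ref{lem:perron}(a) with
$P$ the clique. Hence $\lambda\le2m-2+(1+o(1))/(3m)$.

In (c), move the $P$-end of every edge between $P$ and $Q$ to a vertex of $P$
with largest Perron entry. The Rayleigh quotient does not decrease, and the
new graph is a subgraph of $K_1\vee(K_m\cup K_{2m-2})$.
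\end{proof}

\subsection{Completion}

Let $X,Y\subseteq V$ be disjoint. Triples in $X\cup Y$ have the \emph{types}
$XXX$, $XXY$, $XYY$ and $YYY$, some of which will be declared \emph{normal}.
A triple of normal type that is not an edge of $H$ is \emph{missing}. A
vertex of $X\cup Y$ is \emph{typical} if it lies in at most
$\varepsilon^3n^2$ missing triples. A pair is \emph{strong} if it lies in at
most $\varepsilon n$ missing triples, and \emph{weak} otherwise. Thus a
typical vertex lies in at most $2\varepsilon^2n$ weak pairs.

A \emph{scheme} is a loose or tight cycle on $n$ positions, of which at most
$\varepsilon n$ are filled with distinct vertices of $H$. Each other position
is \emph{free} and is labelled $X$ or $Y$.

\begin{lemma}\label{lem:completion}
A scheme with the following properties extends to a Hamilton cycle of $H$.
\begin{enumerate}
\item All unused vertices are typical. Each of $X,Y$ has at least $n/5$
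unused vertices, and exactly as many as there are free positions with its
label.
\item Each edge of the scheme is either filled by an edge of $H$, or has
normal type and a filled part that is empty, a typical vertex or a strong
pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a uniformly random bijection $f$ from the free positions to the unused
vertices that respects the labels. There is one bad event for each way of
filling the free positions of one edge of the scheme so as to produce a
missing triple. Two events \emph{conflict} if they share a position or a
vertex. By the lopsided local lemma~\cite{ES}, some $f$ avoids all bad events
provided that the following hold for each bad event $E$:
\begin{itemize}
\item conditioning on the failure of any family $\mathcal F$ of bad events
that do not conflict with $E$ does not increase the probability of $E$;
\item the bad events that conflict with $E$, including $E$, have
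probabilities summing to at most $1/4$.
\end{itemize}

Let $E'$ be any filling of the positions of $E$ that respects the labels.
Take a permutation $\pi$ of the unused vertices that preserves $X$ and $Y$,
carries $E$ to $E'$, and fixes the vertices used by neither. If $f$ satisfies
$E$ and avoids $\mathcal F$, then $\pi\circ f$ satisfies $E'$ and avoids
$\mathcal F$. Indeed, an event of $\mathcal F$ satisfied by $\pi\circ f$ uses
no vertex of $E$ or $E'$, so $f$ satisfies it too. Thus, given that
$\mathcal F$ is avoided, $E$ is a least likely filling of its positions. This
is the first condition.

An event on $j$ positions has probability at most $(6/n)^j$, and an edge with
$j$ free positions carries at most $6\varepsilon n^j$ bad events. So the bad
events at a given position have total probability $O(\varepsilon)$. The same
is true at a given unused vertex $v$. Each of the at most $n$ entirely free
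edges carries at most $6\varepsilon^3n^2$ bad events using $v$, and each of
the at most $3\varepsilon n$ other edges receives $v$ with probability at most
$12/n$. This gives the second condition.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $o(n^3)$ triples are missing. Let $R,S\subseteq V$ be disjoint
sets of size $o(n)$, and for $v\in R$ let $G_v$ be a subgraph of
$L(v)[X\cup Y]$ with at least $\kappa n^2/2$ edges. Then there are disjoint
tight paths $p_1p_2vp_3p_4$, one for each $v\in R$, that avoid $S$. In each
of them $p_1p_2p_3p_4$ is a path of $G_v$ with typical vertices and strong
pairs.
\end{lemma}

\begin{proof}
Only $o(n)$ vertices are not typical and only $o(n^2)$ pairs are weak. Treat
the vertices of $R$ in turn, and delete these vertices and pairs from $G_v$,
together with $R$, $S$ and the earlier paths. More than $n$ edges remain. The
components of a graph with no $P_4$ are stars and triangles, so a $P_4$
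remains.
\end{proof}

\section{Stability}\label{sec:stability}

\subsection{Hamilton frameworks}

Put $\ell=1$ in the loose case and $\ell=2$ in the tight case. A $3$-graph
without isolated vertices is \emph{$\ell$-connected} if any two of its edges
are linked by a sequence of edges in which consecutive terms share at least
$\ell$ vertices. An \emph{$\ell$-component} is a maximal $\ell$-connected
subgraph. A \emph{load vector} is supported on an edge, where its entries are
$1,1,1$ in the tight case and $2,1,1$, in any order, in the loose case. Its
entries sum to $1/\alpha$. A \emph{perfect packing} expresses the all-ones
vector as a nonnegative combination of load vectors. A \emph{closed tight
walk} is defined like a tight cycle, except that vertices may repeat; its
order is its number of positions.

\begin{theorem}[Lang and Sanhueza-Matamala]\label{thm:framework}
For every $s\ge6$ there is $n_0$ with the following property. Let
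$\mathcal P$ be a family of $s$-vertex $3$-graphs, and let each
$G\in\mathcal P$ be given a spanning $\ell$-component $F(G)$ such that
\begin{enumerate}
\item $F(G)$ has a perfect packing;
\item $F(J-x)\cup F(J-y)$ is $\ell$-connected whenever $J$ is a $3$-graph on
$s+1$ vertices and $J-x,J-y\in\mathcal P$;
\item if $\ell=2$, then $F(G)$ has a closed tight walk of order $1$ modulo
$3$.
\end{enumerate}
Let $H'$ be a $3$-graph on $n\ge n_0$ vertices, with $n$ even if $\ell=1$.
Suppose that every six vertices lie in at least
$(1-s^{-2})\binom{n-6}{s-6}$ sets $S$ of size $s$ with $H'[S]\in\mathcal P$.
Then $H'$ has a Hamilton cycle, which is loose if $\ell=1$ and tight if
$\ell=2$.
\end{theorem}

For $\ell=2$ this is \cite[Theorem~3.5]{LSband} with $k=t=3$ and clusters of
size one. For $\ell=1$ it is \cite[Theorem~2.4]{LSloose} with $k=3$. That
theorem asks for a perfect fractional tiling by homomorphic images of loose
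cycles. A perfect packing provides one, since the loose cycle with four edges
maps onto a single edge with fibres of sizes $4,2,2$.

Let $G$ be an $s$-vertex $3$-graph with $\sigma(G)>s/2$. For a vertex $v$,
let $C_v$ be the component of $L_G(v)$ with largest radius. It has more than
$s/2$ vertices, so it is unique, and it is not bipartite. The triples $vxy$
with $xy\in E(C_v)$ lie in one $\ell$-component $F_v$ of $G$. Call $G$
\emph{regular enough} if $\sigma(G)>s/2$, all $F_v$ are the same component
$F(G)$, and $F(G)$ has a perfect packing. In the loose case the $F_v$ always
coincide and equal $G$, because any two of the graphs $C_v$ intersect. The
next argument is from \cite[Section~4]{Liu}.

\begin{lemma}\label{lem:framework}
The $s$-vertex $3$-graphs that are regular enough satisfy \textup{(a)--(c)}
of Theorem~\ref{thm:framework}.
\end{lemma}

\begin{proof}
Clearly $F(G)$ is spanning and (a) holds. For (b), take $v\ne x,y$. The graphs
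$C_v$ of $J-x$ and of $J-y$ each occupy more than half of
$V(J)\setminus\{v\}$, so they share a vertex $u$. Then $uv$ lies in an edge
of $F(J-x)$ and in an edge of $F(J-y)$.

For (c), there are more than $\binom s2$ ordered pairs $(v,u)$ with
$u\in V(C_v)$. So there are $u,v$ with $u\in V(C_v)$ and $v\in V(C_u)$. Let
$u=w_0,w_1,\dots,w_{2r+1}=u$ be an odd closed walk in $C_v$. Then
$v,w_0,w_1,v,w_2,w_3,v,\dots,w_{2r},w_{2r+1},v$ is a tight walk with $3r+2$
edges from $(v,u)$ to $(u,v)$. In the same way $C_u$ gives a walk back, and
the two together have $1$ modulo $3$ edges.
\end{proof}

\subsection{The three barriers}

\begin{proposition}\label{prop:stability}
There is a partition $V=X\cup Y$ with $|X|=(\alpha+o(1))n$ for which $H$ has
only $o(n^3)$ edges of one of the following types: $YYY$ \textup(the
\emph{space barrier}\textup), $XXY$ \textup(the \emph{two-hit
barrier}\textup) or $XYY$ \textup(the \emph{missing-layer barrier}\textup).
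In the loose case the type is $YYY$.
\end{proposition}

\begin{proof}
We pass to a small sample of $H$, find such a partition there, and transfer
it back.

\smallskip\noindent\emph{Step 1: the sample.}
For each large $s$, take a member $H$ of our sequence with $n$ large in terms
of $s$. In this proof, asymptotic notation refers to $s\to\infty$. By
Theorem~\ref{thm:framework} there is a six-set such that, for a random
$s$-set $S$ containing it, $H[S]$ fails to be regular enough with probability
more than $s^{-2}$.

For $v\in V$, let $N_v$ be the set of vertices whose codegree with $v$
exceeds $n/2$, and let $x^v$ be a nonnegative Perron vector of $L(v)$ with
largest entry $1$. For $u,v\in V$ consider the following quantities:
\begin{itemize}
\item the codegree of $uv$ and $|N_v|$, each divided by $n$;
\item for $0\le j\le3$, the number of edges with exactly $j$ vertices in
$N_v$, divided by $n^3$;
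\item $\|x^v\|^2/n$ and $(x^v)^{\mathsf T}A(L(v))x^v/n^2$, where $A$ denotes
the adjacency matrix.
\end{itemize}
Each is the mean of a $[0,1]$-valued function on $V$, $V^2$ or $V^3$.
Conditional on $u,v\in S$, the corresponding mean over $S$, $S^2$ or $S^3$
has expectation within $O(1/s)$ of it, and changes by $O(1/s)$ when one
vertex of $S$ is replaced. By Azuma's inequality the two means differ by more
than $s^{-1/4}$ with probability $e^{-\Omega(\sqrt s)}$. So the expected
number of pairs $u,v\in S$ with such a deviation is less than $s^{-2}$.

We may therefore fix $S$ so that $G=H[S]$ is not regular enough, and no such
deviation occurs for any $u,v\in S$. The entries of $x^v$ sum to more than
$n/2$, so $\|x^v\|^2\ge n/4$. Using the restriction of $x^v$ to $S$ as a test
vector, we get $\sigma(G)\ge(c-o(1))s$. Thus $G$ fails for one of the two
reasons treated next. We use Corollary~\ref{cor:links} with $s$ in place
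of~$n$.

\smallskip\noindent\emph{Step 2: $F_u\ne F_v$ for some $u,v$.}
This occurs only in the tight case, and then $C_u$ and $C_v$ have no common
edge. Let $A$ be the $s\times s$ adjacency matrix of $C_u$, and let $B$ be
the all-ones matrix minus $A$. Their largest eigenvalues $\lambda,\mu$ are at
least $(2/3-o(1))s$. Choose nonnegative eigenvectors $x,y$ with
$\sum x_i=\lambda$ and $\sum y_i=\mu$. Then
\[
Bx=\lambda(\one-x),\qquad Ay=\mu(\one-y),\qquad
(\lambda+\mu)\,x\cdot y=x^{\mathsf T}(A+B)y=\lambda\mu.
\]
So all entries of $x$ and $y$ lie in $[0,1]$, and
\begin{equation}\label{eq:NG}
0\le D:=\sum_i(1-x_i)(1-y_i)=s-\lambda-\mu+\frac{\lambda\mu}{\lambda+\mu}
\le s-\frac34(\lambda+\mu).
\end{equation}
Hence $\lambda,\mu=(2/3+o(1))s$ and $D=o(s)$. Since $A_{ij}+B_{ij}=1$,
\[
\sum_iy_i(1-y_i)\sum_jx_j(1-x_j)
\le\sum_{i,j}\bigl(A_{ij}y_i(1-x_j)+B_{ij}x_j(1-y_i)\bigr)
=(\mu+\lambda)D=o(s^2).
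\]
So one of the two sums on the left is $o(s)$. If it is the first, then
$Y=\{i:y_i>1/2\}$ has size $\mu+o(s)$, and it spans $o(s^2)$ edges of $C_u$
because $y^{\mathsf T}Ay=\mu\sum y_i(1-y_i)$. If it is the second, then in the
same way $Y=\{j:x_j>1/2\}$ has size $\lambda+o(s)$ and spans $o(s^2)$ edges
of $C_v$.

Exchanging $u$ and $v$ if necessary, assume that $Y$ is sparse in $C_u$, and
put $X=S\setminus Y$. By Corollary~\ref{cor:links}(a), $C_u$ contains all but
$o(s^2)$ pairs between $X$ and $Y$. So $C_v$ has only $o(s^2)$ of them, and
by part (b) it contains all but $o(s^2)$ pairs of $Y$. No edge of $G$
contains both an edge of $C_u$ and an edge of $C_v$. Hence $G$ has $o(s^3)$
edges of type $XYY$.

\smallskip\noindent\emph{Step 3: all $F_v$ equal a component $F$ with no
perfect packing.}
Note that $\sigma(F)=\sigma(G)$. By Farkas' lemma, some vector with negative
sum has nonnegative inner product with every load vector of $F$. Scale it so
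that its least entry is $-\alpha$, and add $\alpha$ to all entries. The
result is a vector $z\ge0$ with $\sum z_i<\alpha s$, whose inner product with
every load vector is at least $1$, and with $z_v=0$ for some $v$. In
particular $z_i+z_j\ge1$ for every edge $ij$ of $L_F(v)$.

For $0<t<1/2$, let $I_t,R_t,P_t$ be the sets of vertices $i$ with $z_i<t$,
with $t\le z_i\le1-t$ and with $z_i>1-t$. Put $p_t=|P_t|/s$ and
$\nu_t=p_t+|R_t|/(2s)$. The mean of $\nu_t$ over $(0,1/2)$ is
$\sum_i\min\{z_i,1\}/s<\alpha$. Every edge of $L_F(v)$ that avoids $P_t$ lies
in $R_t$. So if $t$ satisfies $\nu_t\le\alpha+o(1)$, then
Lemma~\ref{lem:perron}(a) gives
\[
c(c-p_t)-o(1)\le p_t(1-p_t)+4(\nu_t-p_t)^2\le p_t(1-p_t)+4(\alpha-p_t)^2+o(1).
\]
The function $p(1-p)+4(\alpha-p)^2-c(c-p)$ is strictly convex and vanishes at
$p=\alpha$. At $p=0$ it vanishes in the tight case and is negative in the
loose case. Hence either $p_t=\alpha+o(1)$, or we are in the tight case and
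$p_t=o(1)$. In both situations $\nu_t=\alpha+o(1)$: in the first because
$\nu_t\ge p_t$, and in the second by the left-hand inequality.

It follows that $\min_t\nu_t\ge\alpha-o(1)$. As the mean is below $\alpha$,
there are $t_1\in(0,0.1)$ and $t_2\in(0.2,0.25)$ with
$\nu_{t_1},\nu_{t_2}=\alpha+o(1)$. If $p_t=\alpha+o(1)$ for $t=t_1$ or
$t=t_2$, then $Y=I_t$ has size $(1-\alpha+o(1))s$, and it spans no edge of
$F$ because $t<\alpha$. Otherwise we are in the tight case, $X=I_{t_1}$ has
size $(1/3+o(1))s$, and $|P_{t_2}|=o(s)$. An edge of $F$ with two vertices in
$X$ has its third vertex in $P_{t_2}$, since $1-2t_1>1-t_2$.

So there is a partition $S=X\cup Y$ of the required proportions for which $F$
has $o(s^3)$ edges of type $YYY$ or of type $XXY$. In the loose case $F=G$.
In the tight case, sum Corollary~\ref{cor:links}(a) over the links in $F$ of
the vertices of $Y$, or part (b) over those of $X$, respectively. We find that
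$F$ contains all but $o(s^3)$ triples of type $XYY$. Hence all but $o(s^2)$
pairs meeting $Y$ lie in an edge of $F$. Any edge of $G$ through such a pair
belongs to $F$, so $G$ too has only $o(s^3)$ edges of the sparse type.

\smallskip\noindent\emph{Step 4: the transfer.}
If the sparse type of $G$ is $YYY$ or $XYY$, then by averaging some link
$L_G(v)$ has $o(s^2)$ edges inside $Y$. By Corollary~\ref{cor:links}(a), all
but $o(s)$ vertices of $X$ have degree $s-o(s)$ in this link, and all but
$o(s)$ vertices of $Y$ have degree at most $s/3+o(s)$. By the choice of $S$,
the set $N_v\cap S$ then differs from $X$ in $o(s)$ vertices.

If the sparse type is $XXY$, then some link $L_G(v)$ has $o(s^2)$ edges
between $X$ and $Y$. By Corollary~\ref{cor:links}(b), apart from $o(s)$
exceptions, its degrees are $2s/3+o(s)$ on $Y$ and at most $s/3+o(s)$ on $X$.
So $N_v\cap S$ differs from $Y$ in $o(s)$ vertices.

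In either case the choice of $S$ shows that $N_v$ and its complement form the
required partition of $V$.
\end{proof}

\section{Hamilton cycles near the space and two-hit barriers}\label{sec:space}

Suppose that Proposition~\ref{prop:stability} gives a partition $X_0\cup Y_0$
of space or two-hit type. In this section the normal type is $XYY$. Edges of
the sparse type, $YYY$ or $XXY$ respectively, are called \emph{rare}.

\subsection{Balancing the parts}

Summing Corollary~\ref{cor:links} over the links of $Y_0$, respectively
$X_0$, shows that $H$ contains all but $o(n^3)$ triples of type $X_0Y_0Y_0$.
We define a new partition $V=X\cup Y$.
\begin{itemize}
\item At the space barrier, $X$ consists of the vertices whose link has at
least $\kappa n^2$ edges inside $Y_0$. The vertices of $Y$ are called
\emph{roots}.
\item At the two-hit barrier, $Y$ consists of the vertices whose link has at
least $\kappa n^2$ edges between $X_0$ and $Y_0$. The vertices of $X$ are
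called \emph{roots}.
\end{itemize}
Only $o(n)$ vertices change sides. So there are still only $o(n^3)$ rare
edges and $o(n^3)$ missing triples. Each root lies in at most $2\kappa n^2$
rare edges, and is therefore typical by Corollary~\ref{cor:links}. Each other
vertex lies in at least $\kappa n^2/2$ normal edges.

In the tight case, a tight path $P$ is \emph{good} if its end vertices are
typical and its first and last pairs are strong and not contained in $X$. Its
\emph{weight} is $\sum_{e\in E(P)}(1-|e\cap X|)$, and we put $\beta=n-3|X|$.
In the loose case, a loose path $P$ is \emph{good} if its end vertices lie in
$Y$. Its \emph{weight} is $e(P)-2|V(P)\cap X|$, and we put $\beta=n/2-2|X|$.
In both cases $\beta=o(n)$.

\begin{lemma}\label{lem:balance}
No family of disjoint good paths on $o(n)$ vertices has total weight $\beta$.
\end{lemma}

\begin{proof}
Suppose that there is such a family. Cover the remaining vertices that are
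not typical by Lemma~\ref{lem:cover}, using their normal edges. The new paths
are good and have weight zero; in the loose case we keep only their first and
last edges.

In the tight case, pad each path at each end with at most two free
$Y$-positions, as few as possible, so that it begins and ends with $YY$. The
added edges are of normal type, so the weight is unchanged. Call the padded
paths \emph{blocks}, and add free blocks $YY$ of weight zero until there are
as many blocks as unused vertices in $X$. Arrange the blocks cyclically, with
no two of the paths consecutive, and put a free $X$-position after each
block. In a block of weight $w$ with $j$ vertices of $X$, each of these
vertices lies in three edges, so the block has $2+3j+w$ positions. The total
number of positions is therefore $3|X|+\beta=n$.

In the loose case the blocks are the paths themselves and single free
$Y$-positions, arranged in the same way. After each block put three free
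positions $YXY$, which form two edges with the ends of the neighbouring
blocks. A block now has $1+4j+2w$ positions, and the total is
$4|X|+2\beta=n$.

In both cases we have a scheme to which Lemma~\ref{lem:completion} applies,
so $H$ has a Hamilton cycle. This is a contradiction.
\end{proof}

Rare edges have weight $1$ at the space barrier and $-1$ at the two-hit
barrier. Good one-edge paths of the opposite weight are plentiful. In the
loose case we can use any normal edge, ordered $YXY$. In the tight case,
Corollary~\ref{cor:links}(c) for the links of $Y$ shows that the types $XXY$
and $YYY$ together have $\Omega(n^3)$ edges. All but $o(n^3)$ of these are
not rare and have typical vertices and strong pairs, and so are good in the
order $XYX$ or $YYY$. Thus we can greedily choose $|\beta|$ disjoint paths of
this kind. By Lemma~\ref{lem:balance}, $\beta$ is nonzero and has the same
sign as the weight of a rare edge. With $k=|\beta|\ge1$, the lemma now says:
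\begin{equation}\label{eq:forbid}
\text{no $k$ rare edges form a family of disjoint good paths.}
\end{equation}
A rare edge is \emph{usable} if it is a good path in some order. For a root
$v$, let $M_v$ be the number of missing triples through $v$, and let $w_v$ be
the number of weak pairs $vy$ with $y\in Y$.

\subsection{The space barrier}

\begin{proposition}\label{prop:space}
The space barrier does not occur.
\end{proposition}

\begin{proof}
Let $F$ be the $3$-graph of usable edges on $Y$. In the loose case every rare
edge is usable. In the tight case a rare edge is usable unless two of its
pairs are weak. Since $M_y\ge\varepsilon nw_y$, a vertex $y\in Y$ lies in at
most $w_y^2/2+2\varepsilon^2nw_y\le3\varepsilon M_y$ unusable rare edges.

Let $\varphi(q)=\Lambda(\Lambda+1-q)-q(n-1-q)$ and $\varphi=\varphi(|X|)$.
Lemma~\ref{lem:perron}(a) for $L(y)$, with $P=X$, gives
$\varphi+M_y<2d_F(y)+6\varepsilon M_y$. Hence
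\begin{equation}\label{eq:space}
d_F(y)>\varphi/2+\varepsilon nw_y/4\qquad(y\in Y).
\end{equation}
As $\beta\ge1$, we have $|X|\le q_0:=\lceil\alpha n\rceil-1$. Now
$\varphi(q_0)\ge0$, because $\Lambda\ge\rho(K_{q_0}\vee I_{n-1-q_0})$. In the
tight case with $n=3m+2$ we have $\varphi(q_0)=m$. Moreover,
$\varphi(q-1)-\varphi(q)=\Lambda+n-2q\ge n/2$ for $q\le q_0$. So
$\varphi\ge0$, and $\varphi\ge kn/12$ except when $k=1$, when $k=2$ in the
loose case, and when $k=3$ in the tight case.

If $k=1$, then \eqref{eq:space} gives a usable edge, contrary to
\eqref{eq:forbid}. If $\varphi\ge kn/12$, then $e(F)\ge kn^2/144$. Since the
degrees in $F$ are at most $2\kappa n^2$, we can greedily choose $k$ disjoint
usable edges, again contrary to \eqref{eq:forbid}.

Suppose that $k=2$ in the loose case, so $4\mid n$ and $|X|=a_n$. By the
definition of $\tau_n$, every vertex of $F$ has degree at least two. By
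\eqref{eq:forbid}, any two edges of $F$ share two vertices. Take two edges
$uvy_1$ and $uvy_2$. A fifth vertex $y$ then lies in no edge other than
$uvy$, a contradiction.

It remains to treat $k=3$ in the tight case, where $n=3m$ and $|Y|=2m+1$.
Call $y\in Y$ \emph{heavy} if $d_F(y)\ge\varepsilon n/4$. By
\eqref{eq:space}, both ends of a weak pair in $Y$ are heavy. If $w_y=0$, then
all rare edges through $y$ are usable, and there are at least two of them by
Lemma~\ref{lem:thresholds}(b). Together with \eqref{eq:space}, this gives
$d_F(y)\ge2+2w_y$ for every $y\in Y$.

\emph{Every pair $uv$ lies in at most $5\varepsilon^2n$ edges of $F$.}
Otherwise there are five edges $uvy_i$ with $uy_i$ and $vy_i$ strong. As
$d_F(y_1)\ge2+2w_{y_1}$, some other edge $f$ through $y_1$ either avoids $u$
and $v$ or, up to exchanging $u$ and $v$, equals $zy_1u$ with $zy_1$ strong.
We may assume that $y_2,y_3\notin f$. In the first case $f$ and the path
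$y_2uvy_3$ contradict \eqref{eq:forbid}. In the second case the path
$zy_1uvy_2$ does.

Consequently, a heavy vertex lies in an edge of $F$ avoiding any six given
other vertices. Since $F$ has no three disjoint edges, at most two vertices
are heavy. For the same reason, some six vertices meet all edges of $F$. As
$e(F)\ge2|Y|/3$, at least one vertex is heavy.

Suppose that there are two heavy vertices $u,v$. No pair in $Y$ other than
$uv$ is weak. Every edge of $F$ meets $\{u,v\}$, since otherwise it extends
to three disjoint edges. On $Y'=Y\setminus\{u,v\}$, the graph $L_F(u)$ is a
matching, because two adjacent edges in it would give a good two-edge path
disjoint from some edge through $v$. The same holds for $L_F(v)$. As $|Y'|$ is
odd, the first matching misses a vertex $y$ and the second misses a vertex
$y'$. Both vertices have degree at least two in $F$. So $F$ contains $uvy$,
$uvy'$ and an edge $vyz$ with $z\in Y'$, and $y'\notin\{y,z\}$. The path
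$zyvuy'$ contradicts \eqref{eq:forbid}.

So there is just one heavy vertex $u$. Then no pair in $Y$ is weak, and
$F=H[Y]$. Suppose that an edge $f$ of $F$ avoids $u$. Then $L_F(u)-f$ is a
matching by \eqref{eq:forbid}, and at most $15\varepsilon^2n$ vertices have a
neighbour in $f$ in the graph $L_F(u)$. Every remaining vertex of
$Y\setminus(f\cup\{u\})$ thus lies in an edge of $F$ avoiding $u$, so there
are at least $n/5$ such edges. All of them meet $f$, as there are no three
disjoint edges. This makes a vertex of $f$ heavy, which is impossible.

Hence all edges of $F$ contain $u$. The graph $L_F(u)$ has $2m$ vertices and
minimum degree at least two, and by \eqref{eq:forbid} it has no $P_4$. It is
therefore a disjoint union of triangles, so $3\mid m$ and $\Lambda=W_m$. But
the link of any other vertex of $Y$ is a subgraph of
$K_{m-1}\vee(P_3\cup I_{2m-3})$, a contradiction.
\end{proof}

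\subsection{The two-hit barrier}

\begin{proposition}\label{prop:twohit}
The two-hit barrier does not occur.
\end{proposition}

\begin{proof}
Here $k=3|X|-n$ and $|Y|=(2n-k)/3$. Put $\varphi=\Lambda-|Y|+1$. By
Lemma~\ref{lem:thresholds}, $\varphi\ge(k-1)/3$ if $3\nmid n$, and
$\varphi\ge(k-3)/3+1/n$ if $3\mid n$. So $\varphi\ge0$, and $\varphi\ge k/6$
unless $k\in\{1,3\}$.

For distinct $x,z\in X$, let $R_{xz}$ be the set of $y\in Y$ for which $xyz$
is an edge. Let $G_{xz}\subseteq R_{xz}$ consist of those $y$ for which this
edge is usable, that is, for which $xy$ and $zy$ are strong. Write $r_{xz}$
and $g_{xz}$ for the sizes of these sets. Lemma~\ref{lem:perron}(c) for
$L(x)$, with $P=Y$, gives
\begin{equation}\label{eq:root}
n\varphi+M_x<\frac{64}n\sum_zr_{xz}^2 .
\end{equation}
We have $r_{xz}\le g_{xz}+w_x+w_z$. Also $w_x^2\le4\varepsilon M_x$, since
$w_x\le2M_x/(\varepsilon n)$ and $w_x\le2\varepsilon^2n$. Let $M=\sum_xM_x$
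be the number of missing triples. Then
$\sum_{x,z}r_{xz}^2\le3\sum_{x,z}g_{xz}^2+24\varepsilon nM$, and summing
\eqref{eq:root} over $X$ yields
\begin{equation}\label{eq:sum}
\frac{n^2\varphi}4+\frac M2<\frac{192}n\sum_{x,z}g_{xz}^2 .
\end{equation}
In particular there is a usable edge, so $k\ne1$.

By \eqref{eq:forbid}, a maximal matching of usable edges has fewer than $k$
edges. Each of its vertices $x\in X$ satisfies
$\sum_zg_{xz}^2\le2\kappa n^3$, and $g_{xz}\le k$ if it covers neither $x$
nor $z$. As $k=o(n)$, the right side of \eqref{eq:sum} is $O(\kappa kn^2)$.
Hence $\varphi<k/6$, so $k=3$, $n=3m$ and $|Y|=2m-1$. Moreover
$M=O(\kappa n^2)$, so \emph{every} vertex is typical.

Let $x,x',z\in X$ be distinct. If $y'\in R_{xz}\cap R_{x'z}$ and
$y\in R_{xz}\setminus\{y'\}$, then $yxzy'x'$ is a tight path of three rare
edges. By \eqref{eq:forbid}, $yx$ or $y'x'$ is weak. It follows that
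\begin{align}
G_{xz}\cap G_{x'z}&=\varnothing\quad\text{if }g_{xz}\ge2,\label{eq:D1}\\
R_{xz}\cap R_{x'z}&=\varnothing\quad\text{if }r_{xz}\ge2\text{ and }w_x=w_{x'}=0.\label{eq:D2}
\end{align}
By \eqref{eq:D1}, $\sum_xg_{xz}\le|X|+|Y|=n$ for every $z$.

Call $\{x,z,y,y'\}$ a \emph{double} if $y,y'$ are distinct elements of
$G_{xz}$. Then $yxzy'$ is a good path of two rare edges, so \emph{every
usable edge meets every double}. If a double exists, then $g_{xz}\le2$ unless
$x$ or $z$ belongs to it. If none exists, then $g_{xz}\le1$ always. In either
case $\sum_{x,z}g_{xz}^2=O(n^2)$. Now \eqref{eq:sum} gives $M=O(n)$, so there
are only $O(1/\varepsilon)$ weak pairs between $X$ and $Y$.

Call $x\in X$ \emph{clean} if $w_x=0$ and $R_{xz}=G_{xz}$ whenever
$r_{xz}\ge2$. By \eqref{eq:D2}, each weak pair $yz$ prevents at most one $x$
with $w_x=0$ from being clean. So all but $O(1/\varepsilon)$ vertices of $X$
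are clean. A clean vertex $x$ lies in a double, since
Lemma~\ref{lem:thresholds}(c) gives a vertex $z$ with $r_{xz}\ge2$. By
\eqref{eq:root} and $n\varphi\ge1$, it also lies in at least $\sqrt n/8$ rare
edges, all but $O(1/\varepsilon)$ of which are usable.

Fix a double $\{x_1,x_2,y_1,y_2\}$, with $x_i\in X$. At most $n/6$ vertices
$x$ have $g_{xx_1}+g_{xx_2}>12$, so there are two clean vertices
$x,x'\notin\{x_1,x_2\}$ for which this sum is at most $12$. Each of them lies
in at least three usable edges avoiding $x_1$ and $x_2$, and these edges
contain $y_1$ or $y_2$. Say that $y_1$ lies in two of those through $x$.

Choose $z$ with $g_{xz}\ge2$. Applying \eqref{eq:D1} to the pairs through $x$
shows that $y_1\notin G_{xz}$. So $G_{xz}\not\subseteq\{y_1,y_2\}$, which
forces $z\in\{x_1,x_2\}$. By \eqref{eq:D1} again, $G_{xz}$ is disjoint from
$G_{x_1x_2}$. Hence there is a double containing $x$ and $z$ but neither
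$y_1$ nor $y_2$. Among three usable edges through $x'$ that avoid $x_1$ and
$x_2$, one also avoids $x$. This edge is disjoint from the new double, a
contradiction.
\end{proof}

\section{Tight Hamilton cycles near the missing-layer barrier}\label{sec:layer}

Finally, suppose that we are in the tight case and that
Proposition~\ref{prop:stability} gives a partition $X_0\cup Y_0$ with
$o(n^3)$ edges of type $X_0Y_0Y_0$. The normal types are now $XXX$ and $YYY$.

\subsection{Crossings}

Let $X$ be the set of vertices whose link lacks at most $\kappa n^2$ of the
pairs meeting $X_0$. Let $Y$ be the set of the other vertices whose link
lacks at most $\kappa n^2$ of the pairs inside $Y_0$, and let
$R=V\setminus(X\cup Y)$. By Corollary~\ref{cor:links}, the sets $X,Y$ differ
from $X_0,Y_0$ in $o(n)$ vertices, and $H$ contains all but $o(n^3)$ triples
of types $XXX$, $XXY$ and $YYY$. Each vertex of $X$ lies in at most
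$2\kappa n^2$ non-edges of types $XXX$ and $XXY$, and each vertex of $Y$ in at
most $2\kappa n^2$ non-edges of type $YYY$. In particular, all vertices of
$X\cup Y$ are typical.

A pair $xy$ with $x\in X$ and $y\in Y$ is \emph{red} if it lies in at least
$\varepsilon n$ edges of type $XXY$. A pair in $Y$ is \emph{blue} if it lies
in at least $\varepsilon n$ edges of type $YYY$. Let $Y_x$ be the set of
$y\in Y$ for which $xy$ is not red, and let $D$ be the graph of pairs in $Y$
that are not blue. Each such pair lies in at least $0.33n$ non-edges of the
corresponding type. So there are $o(n^2)$ such pairs, and
$|Y_x|,\Delta(D)\le\varepsilon^3n$.

A \emph{crossing} is a tight path on at most five vertices that begins with a
red pair, the vertex of $X$ coming first, and ends with a blue pair. A vertex
$v$ is \emph{robust} if every set of at most five other vertices is avoided by
some crossing through $v$.

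\begin{lemma}\label{lem:crossings}
Any two crossings intersect, and every vertex of $R$ is robust.
\end{lemma}

\begin{proof}
Suppose that two crossings are disjoint. A typical vertex lies in at most
$2\varepsilon^2n$ weak pairs, so we can extend each crossing by one new
vertex at each end, obtaining disjoint tight paths that begin with a strong
pair in $X$ and end with a strong pair in $Y$. By
Corollary~\ref{cor:links}(c), the link of each vertex of $R$ has at least
$n^2/300$ edges inside $X$ or inside $Y$. Lemma~\ref{lem:cover} therefore
covers the rest of $R$ by paths whose other vertices lie all in $X$ or all in
$Y$. Form a scheme from the first extended crossing, a run of $Y$-positions,
the reverse of the second extended crossing and a run of $X$-positions. Put
each covering path into the appropriate run, leaving at least two free
positions between any two paths. Lemma~\ref{lem:completion} gives a Hamilton
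cycle, a contradiction.

Now let $v\in R$, and suppose that a set $S$ of at most five other vertices
meets all crossings through $v$. From $L(v)$ delete the edges meeting
$R\cup S$, the pairs between $X$ and $Y$ that are not red, and the edges of
$D$. The resulting graph $G$ has radius at least $(2/3-o(1))n$. It has no path
$xy_1y_2y_3$ with $x\in X$ and $y_i\in Y$, since $xy_1vy_2y_3$ would be a
crossing.

Let $T$ be the set of vertices of $Y$ with a neighbour in $X$. Then every edge
of $G[Y]$ meeting $T$ has an end of degree one in $G[Y]$, so there are at most
$n$ such edges. After deleting them we have the disjoint union of a graph on
$X\cup T$, with no edge inside $Y$, and a graph on $Y\setminus T$. One of the
two has radius at least $(2/3-o(1))n$. By Corollary~\ref{cor:links}(a) or (b),
$L(v)$ lacks only $o(n^2)$ pairs meeting $X_0$ or only $o(n^2)$ pairs inside
$Y_0$. This contradicts $v\in R$.
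\end{proof}

If there is a robust vertex $h$, then every crossing contains $h$, and so
$R\subseteq\{h\}$. In this case remove $h$ from $X\cup Y$, from $D$ and from
the sets $Y_x$, and put $\iota=1$ and $Z=\varnothing$.

If no vertex is robust, then $R=\varnothing$, and we put $\iota=0$. Take a
crossing $K$. For each $v\in V(K)$, take at most five other vertices that meet
all crossings through $v$, and let $Z$ consist of these vertices and $V(K)$.
If there is no crossing, let $Z=\varnothing$.

In either case $|X|+|Y|=n-\iota$ and $|Z|\le30$, and every crossing inside
$X\cup Y$ has two vertices in $Z$. So a vertex outside $Z$ lies in $O(1)$
edges of type $XYY$ that are crossings. By the definitions,
\begin{equation}\label{eq:cross}
\text{an edge $xyy'$ of type $XYY$ is a crossing unless $yy'\in E(D)$ or $y,y'\in Y_x$.}
\end{equation}

\subsection{Comparing two links and completing the proof}

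\begin{proposition}\label{prop:layer}
The missing-layer barrier does not occur.
\end{proposition}

\begin{proof}
Write $|Y|=2n/3+t$. Put $\xi=0$ if $3\mid n$ and $\xi=2/3$ otherwise, so that
all links have radius greater than $\lambda_0=2n/3-2+\xi$. Let
\[
w=\max_{x\in X\setminus Z}|Y_x|,\qquad d=\max_{y\in Y\setminus Z}d_D(y).
\]

Let $x\in X\setminus Z$, and let $M_x\ge0.33n|Y_x|$ be the number of
non-edges of type $XXY$ through $x$. We apply Lemma~\ref{lem:perron}(a) to
$L(x)$ with $Q=Y$ and $|P|=q=n/3-1-t$. Expanding gives
\[
\lambda_0(\lambda_0+1-q)-q|Y|=(t+\xi)n+t^2+(\xi-1)t+\xi(\xi-2)\ge(t+\xi)n-O(1).
\]
By \eqref{eq:cross}, the graph $L(x)[Y]$ has at most $e(D)+w^2/2+O(1)$ edges
and maximum degree at most $3\varepsilon^3n$. So $2\theta\le1.01$. Since
$e(D)\le|Y|d/2+30\varepsilon^3n$ and $w^2\le\varepsilon^3nw$, we obtain
\begin{equation}\label{eq:A}
t+\xi+M_x/n\le0.34d+0.01(w+1)\qquad(x\in X\setminus Z).
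\end{equation}

Next take $y\in Y\setminus Z$ with $d_D(y)=d$. We apply
Lemma~\ref{lem:perron}(c) to $L(y)$ with $Q=X\cup N_D(y)$, so that
$|P|=|Y|-1-d+\iota$. A vertex $j\in N_D(y)$ has $r_j\le\varepsilon n+1$, and
by \eqref{eq:cross} a vertex $x\in X$ has $r_x\le|Y_x|+O(1)$. Therefore
$\sum_{j\in Q}r_j^2\le2\varepsilon^2n^2d+O(\varepsilon^3n^2)(w+1)$, and
\begin{equation}\label{eq:B}
\xi+0.99d\le t+\iota+0.01(w+1).
\end{equation}

Adding \eqref{eq:B} to \eqref{eq:A}, for a vertex $x$ with $|Y_x|=w$, gives
\[
2\xi+0.65d+0.31w\le\iota+0.02.
\]
Hence $\xi=0$, so $n=3m$ and $t$ is an integer. Also $d\le\iota$ and
$w\le3\iota$. Now \eqref{eq:A} gives $t\le0$, and \eqref{eq:B} gives
$t\ge d-\iota$. Three cases remain, and in each of them all links have radius
greater than $U_m$.

\smallskip\noindent\emph{Case 1: $\iota=0$ and $t=d=w=0$.}
Choose $y\in Y\setminus Z$ outside the sets $Y_x$ with $x\in X\cap Z$. By
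\eqref{eq:cross}, $L(y)$ has $O(1)$ edges between $X$ and $Y$.
Lemma~\ref{lem:perron}(c) with $P=Y\setminus\{y\}$ gives
$\rho(L(y))\le2m-2+O(n^{-2})<U_m$, a contradiction.

\smallskip\noindent\emph{Case 2: $\iota=1$, $t=-1$ and $d=0$.}
Here $|X|=m$ and $|Y|=2m-1$. Every $y\in Y$ lies in an edge of type $XYY$, as
otherwise $L(y)\subseteq K_1\vee(K_m\cup K_{2m-2})$. Since $Z$ and $E(D)$ are
empty, \eqref{eq:cross} shows that $y\in Y_x$ for some $x$. So every $y\in Y$
lies in at least $0.33n$ non-edges of type $XXY$. Each of these is counted in
two of the numbers $M_x$, so the average of $M_x$ is at least
$0.66n(2m-1)/m>1.3n$. But \eqref{eq:A} gives $M_x\le1.04n$ for every $x$.

\smallskip\noindent\emph{Case 3: $\iota=1$, $t=0$ and $d\le1$.}
Here $|X|=m-1$, $|Y|=2m$, and $D$ is a matching. From \eqref{eq:A} we get
$0.32w\le0.35$, so $w\le1$. By \eqref{eq:cross}, every edge of type $XYY$
contains an edge of $D$. There is such an edge $xyy'$, because
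$\rho(K_{m-1}\vee I_{2m})=2m-2<U_m$. As $w\le1$, we may assume that $xy$ is
red. If $yy'y''$ were an edge inside $Y$, then $y'y''$ would be blue and
$xyy'y''$ would be a crossing avoiding $h$. So there is no such edge, and
$L(y)$ has no edge between $X\cup\{y'\}$ and $Y\setminus\{y,y'\}$. Thus
$L(y)\subseteq K_1\vee(K_m\cup K_{2m-2})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:loose} and~\ref{thm:tight}]
By Proposition~\ref{prop:stability}, an infinite sequence of counterexamples
to either upper bound has a subsequence near one of the three barriers.
Propositions~\ref{prop:space}, \ref{prop:twohit} and~\ref{prop:layer} exclude
all three. Both bounds are sharp by Proposition~\ref{prop:sharp}.
\end{proof}

\end{document}
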